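# Dispersive Bounds on the Electroweak Chiral Lagrangian without Custodial or CP Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matrix sum rule for the scattering of transverse and longitudinal $W$ bosons is derived. For symmetry breaking sectors with no doubly charged states and Regge intercepts below one, it gives inequalities among seven coefficients of the electroweak chiral Lagrangian, at leading order in a large-$N_c$ or weak-coupling expansion. Custodial symmetry, P and CP are not assumed, and no mass scale enters. One combination of triple gauge couplings is found to bound a quartic coupling and three P- or CP-violating couplings. The inequalities are necessary and sufficient under these assumptions, and a scalar doublet with split masses saturates them.

## I. Introduction

The Higgs boson has been found, and its measured couplings agree with the Standard Model. It is still unknown whether further dynamics takes part in electroweak symmetry breaking (EWSB). Below the threshold of such dynamics, its effects on the weak bosons are described by the electroweak chiral Lagrangian (EWCL) [1].

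Kuang's overview [2] divides the study of the EWCL into two steps. The first is to measure its fifteen next-to-leading bosonic coefficients. They are treated as independent, and the classification of Ref. [3] shows that many processes and colliders are then needed. The second step, left aside there, is to find which sets of coefficients an underlying theory can produce.

In this paper we take the second step for a broad class of theories, and show that the coefficients are not independent in this class. A single combination, measured in $f\bar f\to W_L^+W_L^-$, confines five others to a bounded region.

Sec. II recalls the operators and the known constraints. The sum rule is derived in Sec. III and the bounds in Sec. IV. Sec. V shows that they are sharp and checks them in a model. Sec. VI contains the conclusions.

## II. Status of the Electroweak Chiral Lagrangian

### 1. The Operators

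We use the basis of Ref. [2], with $f=246$ GeV, $\alpha_n=\ell_nf^2/\Lambda^2$ and metric $(+,-,-,-)$. The hypercharge field is not needed and is set to zero, which removes ${\cal L}_{1,2,13}$. We write

$$
L_\mu=gW_\mu,\qquad U=e^{i\tau\cdot\pi/f},\qquad D_\mu U=\partial_\mu U+\tfrac i2\,\tau\cdot L_\mu U ,
$$

and define isovectors $w_\mu$ and $n$ by

$$
(D_\mu U)U^\dagger=\frac if\,\tau\cdot w_\mu,\qquad U\tau^3U^\dagger=\tau\cdot n .
$$

After the traces are taken, the two-derivative terms are $\frac12w_\mu\cdot w^\mu-\alpha_0(n\cdot w_\mu)^2$, and

$$
\begin{aligned}
{\cal L}_3&=\frac{2\alpha_3}{f^2}L_{\mu\nu}\cdot(w^\mu\times w^\nu), &
{\cal L}_4&=\frac{4\alpha_4}{f^4}(w_\mu\cdot w_\nu)^2,\\
{\cal L}_5&=\frac{4\alpha_5}{f^4}(w_\mu\cdot w^\mu)^2, &
{\cal L}_8&=\frac{\alpha_8}{4}(n\cdot L_{\mu\nu})^2,\\
{\cal L}_9&=\frac{2\alpha_9}{f^2}(n\cdot L_{\mu\nu})\,n\cdot(w^\mu\times w^\nu), &
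{\cal L}_{11}&=-\frac{2\alpha_{11}}{f^2}\epsilon^{\mu\nu\rho\lambda}(n\cdot w_\mu)(w_\nu\cdot L_{\rho\lambda}),\\
{\cal L}_{12}&=-\frac{4\alpha_{12}}{f^2}(n\cdot w_\mu)(w_\nu\cdot L^{\mu\nu}), &
{\cal L}_{14}&=\frac{\alpha_{14}}{8}\epsilon^{\mu\nu\rho\lambda}(n\cdot L_{\mu\nu})(n\cdot L_{\rho\lambda}).
\end{aligned}
\tag{1}
$$

The remaining operators ${\cal L}_{6,7,10}$ are quartic in $w$ and contain at least two factors of $n\cdot w$. Every operator containing $n$ breaks custodial symmetry. ${\cal L}_{11}$ violates P, and ${\cal L}_{12,14}$ violate CP.

### 2. Known Constraints

* **Positivity of the $s^2$ terms.** Twice-subtracted dispersion relations give $\alpha_4\ge0$ and $\alpha_4+\alpha_5\ge0$ [4]. Recent work extends this to all longitudinal gauge-Higgs amplitudes [5]. Among the operators above it reaches only ${\cal L}_{4,5,6,7,10}$, and its upper bounds depend on the cutoff.

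* **Sum rules with one subtraction.** These relate the sign of the $hWW$ deviation to doubly charged states [6]. At large $N_c$, where such states are absent, they give the numerical bound $16\alpha_4\le3.26\,f^2/M^2$, with $M$ the lightest resonance mass [7]. Multiparticle amplitudes give a lower bound from the chiral anomaly [8].

* **Sum rules with gauge fields.** Cabibbo and Radicati expressed the isovector charge radius through photoabsorption cross sections [9]. External vector fields were added to the large-$N_c$ bootstrap in Refs. [10,11], and Ref. [11] contains a helicity-flip sum rule with terms of both signs. Ref. [12] bounds the charge radius from above using the current two-point function. All these works assume isospin and parity.

Two entries of the matrix sum rule below are left-handed analogues of the sum rules in Refs. [9] and [11]. We combine them with the amplitudes containing three and four Goldstone bosons into one positive matrix. We know of no published inequalities of this kind for $\alpha_8$, $\alpha_9$, $\alpha_{11}$, $\alpha_{12}$ or $\alpha_{14}$.

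## III. A Sum Rule for $W^-W^+$ Scattering

### 1. The Amplitudes

We treat $L_\mu$ as an external source for the EWSB sector. A transverse $W$ is a plane wave of this source with null momentum, and a longitudinal $W$ is a Goldstone boson. Since the $\alpha_n$ are properties of the sector at zero gauge coupling, no remainder of the equivalence theorem enters.

Let $k$ and $p$ be null momenta along $+z$ and $-z$, with $s=2k\cdot p$. The indices $a,b$ take the values $0,3$, and $i,j$ take the values $1,2$. Let $\xi$ be a circular polarization in the transverse plane, with $\xi\cdot\xi^*=-1$. Its two choices are labelled by $h=\pm1$ through

$$
\epsilon^{aibj}k_a\,\xi_i\,p_b\,\xi_j^*=\frac{ihs}{2}.
\tag{2}
$$

For each $h$ consider three neutral states with the same $J_z$:

$$
\begin{aligned}
\Psi_0&=\frac{if}{2}\,\frac{\partial}{\partial\lambda}\,\big|\pi^-(k+\lambda\xi)\,\pi^+(p-\lambda\xi)\big\rangle\Big|_{\lambda=0},\\
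\Psi_1&=\big|L^-(k,\xi)\,\pi^+(p)\big\rangle,\qquad
\Psi_2=\big|\pi^-(k)\,L^+(p,\xi)\big\rangle .
\end{aligned}
\tag{3}
$$

To first order, a real transverse shift of the two momenta is a rotation. Thus $\Psi_0$ is a complex combination of two infinitesimal rotations of a physical state. Such derivatives are also used in Ref. [8].

Let ${\cal A}_{JI}(s)$ be the amplitude for $\Psi_I\to\Psi_J$, defined from centre-of-mass helicity amplitudes in the limit $t\to0$. Here $t$ is the momentum transfer between the two negatively charged particles. *In every entry of ${\cal A}$, the $s$ channel is neutral and the $u$ channel is doubly charged.*

### 2. The Assumptions

**(a)** The EWSB sector is taken at leading order in a large-$N_c$ or weak-coupling expansion, in which Goldstone loops are absent. All other states have mass at least $M>0$. A Higgs boson may be one of them, since its tree-level exchange changes only $\alpha_{5,7,10}$.

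**(b)** ${\cal A}(s)$ obeys a dispersion relation with one subtraction, with discontinuities given by unitarity and crossing. This is the behaviour implied by Regge intercepts below one, as assumed for the corresponding amplitudes in Refs. [7,8,10,11].

**(c)** There are no doubly charged intermediate states at this order. This holds, for example, if the intermediate states consist of one constituent and one anticonstituent whose charges add up to $0$ or $\pm1$.

Assumptions (a) and (b) give

$$
{\cal A}'(0)=\frac1\pi\int_{M^2}^\infty\frac{ds}{s^2}\,\big[\rho(s)-\rho^{++}(s)\big],
\qquad
\rho_{JI}=\frac12\sum_F\int d\Phi_F\;P_J^*P_I .
\tag{4}
$$

Here $P_I$ is the amplitude for $\Psi_I\to F$, and $\rho^{++}$ is the absorptive part on the left cut. The matrix $\rho$ is a Gram matrix, and (c) sets $\rho^{++}=0$. Therefore *${\cal A}'(0)$ is positive semidefinite.*

### 3. The Low-Energy Side

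By dimensional analysis, the two-derivative Lagrangian contributes a constant to ${\cal A}$, and terms of order $p^6$ contribute $O(s^2)$. We write

$$
{\cal A}(s)={\cal A}(0)+\frac{4s}{f^2}\,G+O(s^2)
\tag{5}
$$

and compute $G$ from Eq. (1).

#### 3.1 Exchange graphs

Goldstone exchange does not contribute to $G$, for the following reasons.

* A transverse source does not mix with a Goldstone boson.
* The only three-Goldstone vertex is proportional to $\alpha_0\,\partial^\mu\pi^3(\pi^1\partial_\mu\pi^2-\pi^2\partial_\mu\pi^1)$. It vanishes when the two charged legs are on shell.
* Every vertex of order $p^4$ with one source and two Goldstone bosons has the form $L^{\mu\nu}\partial_\mu\pi\,\partial_\nu\pi'$, or the same with the dual field strength. It is a total derivative, because the source obeys the free Maxwell equations.

The only surviving exchange graph is $t$-channel $\pi^3$ exchange between two-derivative vertices, in ${\cal A}_{21}$ and ${\cal A}_{12}$. It is proportional to $|\xi\cdot\Delta|^2/t$, with $\Delta$ the momentum transfer, and tends to a constant.

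For the contact terms we may set $\pi^3=L^3=0$. Define $A^\pm=(A^1\mp iA^2)/\sqrt2$, so that for charged fields

$$
A\cdot B=A^+B^-+A^-B^+,\qquad A\wedge B\equiv A^1B^2-A^2B^1=-i(A^+B^--A^-B^+).
$$

To the order needed,

$$
w_\mu^\pm=\partial_\mu\pi^\pm+\frac f2L_\mu^\pm,\qquad
w_\mu^3=-\frac1f\,\pi\wedge\partial_\mu\pi,\qquad
n\cdot A=A^3+\frac2f\,\pi\wedge A .
\tag{6}
$$

In particular $n\cdot w$ is quadratic in the fields, so ${\cal L}_{6,7,10}$ do not contribute.

#### 3.2 Two sources

In collinear kinematics the fields depend only on $x^a$, and the source has only components $L_i$. Equation (6) then gives

$$
n\cdot w_a=\frac1f\,\pi\wedge\partial_a\pi,\qquad n\cdot w_i=\pi\wedge L_i,\qquad n\cdot L_{ai}=\frac2f\,\pi\wedge\partial_aL_i .
$$

The commutator term in $L_{ij}$ appears only in vertices with more than two sources or more than two Goldstone bosons. Substitution in Eq. (1) gives the second column of Table I, where

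$$
K_{aibj}=4(\pi\wedge L_i)(\partial_a\pi\cdot\partial_bL_j)-2(\pi\wedge\partial_a\pi)(L_i\cdot\partial_bL_j).
$$

**Table I.** Vertices with two sources and two charged Goldstone bosons, and their contributions to $G$.

| Operator | Vertex, in units of $\alpha_n/f^2$ | $G_{11}=G_{22}$ | $G_{21}$ |
|---|---|---|---|
| ${\cal L}_3$ | $-2(\pi\wedge\partial^a\pi)(L^i\wedge\partial_aL_i)$ | $-\alpha_3$ | $0$ |
| ${\cal L}_4$ | $2(L_i\cdot\partial_a\pi)(L^i\cdot\partial^a\pi)$ | $0$ | $-\alpha_4$ |
| ${\cal L}_5$ | $2(L_i\cdot L^i)(\partial_a\pi\cdot\partial^a\pi)$ | $0$ | $0$ |
| ${\cal L}_8$ | $2(\pi\wedge\partial_aL_i)(\pi\wedge\partial^aL^i)$ | $0$ | $\alpha_8$ |
| ${\cal L}_9$ | $4(\pi\wedge\partial_aL_i)(\partial^a\pi\wedge L^i)$ | $-\alpha_9$ | $-\alpha_9$ |
| ${\cal L}_{11}$ | $\epsilon^{aibj}K_{aibj}$ | $0$ | $-h\alpha_{11}$ |
| ${\cal L}_{12}$ | $\eta^{ab}\eta^{ij}K_{aibj}$ | $0$ | $-i\alpha_{12}$ |
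| ${\cal L}_{14}$ | $2\epsilon^{aibj}(\pi\wedge\partial_aL_i)(\pi\wedge\partial_bL_j)$ | $0$ | $-ih\alpha_{14}$ |

To obtain $G_{11}$, insert $\pi^+=e^{-ipx}$, $L_i^-=\xi_ie^{-ikx}$ and their conjugates, and keep the constant term.

* The vertices of ${\cal L}_3$ and ${\cal L}_9$ each give $-4s$.
* Those of ${\cal L}_{4,5,8,14}$ vanish, since both derivatives give the same null momentum.
* The two terms of $K_{aibj}$ give $\pm4ip_ak_b(\xi_i\xi_j^*-\xi_i^*\xi_j)$ and cancel.

Reversing the charges and exchanging $k$ with $p$ gives the same values for $G_{22}$.

To obtain $G_{21}$, insert

$$
\pi^+=e^{-ipx}+e^{ikx},\qquad L_i^-=\xi_ie^{-ikx}+\xi_i^*e^{ipx},\qquad \pi^-=L^+=0,
$$

and keep the term containing each wave once. Then $\pi\wedge\partial_a\pi=0$ and $\pi\wedge L_i=-i\pi^+L_i^-$. The monomials that occur are

$$
(\pi^+)^2\,\partial_aL_i^-\partial^aL^{-i}\to-2s,\qquad
(\partial_a\pi^+)^2L_i^-L^{-i}\to-2s,\qquad
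\pi^+\partial_a\pi^+\,L_i^-\partial^aL^{-i}\to s .
$$

By Eq. (2), replacing $\eta^{ab}\eta^{ij}$ with $\epsilon^{aibj}$ multiplies the first and third by $-ih$. This gives the last column of Table I. Hermiticity of the Lagrangian gives $G_{12}=G_{21}^*$.

#### 3.3 One source or none

With one source and three Goldstone bosons, ${\cal L}_{3,9,11,12}$ give terms $L_{\mu\nu}q_A^\mu q_B^\nu$, or the same with the dual field strength. Here $q_1,q_2,q_3$ are the incoming Goldstone momenta. Both field strengths annihilate $q_1+q_2+q_3$, so these terms are totally antisymmetric in the three momenta. Two of the three charged Goldstone bosons are identical, so the terms cancel.

Only ${\cal L}_4$ and ${\cal L}_5$ remain, and they are also the only contributions with no source. Their amplitudes are multilinear in the four vectors $w_\mu^\pm$. By Eq. (6), the derivative in Eq. (3) either replaces $w^-=-ik$ by $f\xi/2$, or replaces $w^+=-ip$ by $-f\xi/2$. In these two operators $\Psi_0$ therefore acts exactly as $\Psi_1-\Psi_2$. Table I then gives

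$$
G_{10}=\alpha_4,\qquad G_{20}=-\alpha_4,\qquad G_{00}=2\alpha_4 .
$$

Altogether,

$$
G=\begin{pmatrix}2\alpha_4&\alpha_4&-\alpha_4\\ \alpha_4&r&-E_h^*\\ -\alpha_4&-E_h&r\end{pmatrix},
\qquad
\begin{aligned}
r&=-(\alpha_3+\alpha_9),\\
E_h&=\alpha_4-\alpha_8+\alpha_9+h\alpha_{11}+i(\alpha_{12}+h\alpha_{14}).
\end{aligned}
\tag{7}
$$

## IV. Bounds on the Coefficients

### 1. The Allowed Region

With $u=(2,1,-1)^T$, Eq. (7) can be written as

$$
G=\frac{\alpha_4}{2}\,uu^T+
\begin{pmatrix}0&0&0\\0&r-\frac12\alpha_4&\frac12\alpha_4-E_h^*\\0&\frac12\alpha_4-E_h&r-\frac12\alpha_4\end{pmatrix}.
\tag{8}
$$

For any last two components of a vector, its first component can be chosen to make it orthogonal to $u$. Hence $G\ge0$ if and only if $\alpha_4\ge0$ and

$$
\left|E_h-\tfrac12\alpha_4\right|\le r-\tfrac12\alpha_4 .
\tag{9}
$$

Define

$$
X=-(\alpha_3+\alpha_8),\qquad Y=-(\alpha_3+\alpha_4-\alpha_8+2\alpha_9).
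$$

Then $r+{\rm Re}\,E_h-\alpha_4=X+h\alpha_{11}$ and $r-{\rm Re}\,E_h=Y-h\alpha_{11}$. Imposing Eq. (9) for both values of $h$ gives our main result.

*Every EWSB sector satisfying (a)–(c) has $\alpha_4\ge0$ and*

$$
\boxed{\;X\ge|\alpha_{11}|,\qquad Y\ge|\alpha_{11}|,\qquad
(X\pm\alpha_{11})(Y\mp\alpha_{11})\ge(\alpha_{12}\pm\alpha_{14})^2\;}
\tag{10}
$$

*for both choices of sign.*

The state $\Psi_0$ is needed for this result. The states $\Psi_1$ and $\Psi_2$ alone give only $|E_h|\le r$, which is Eq. (10) with $X$ replaced by the larger quantity $X+\alpha_4$.

### 2. Consequences for Collider Probes

By Eq. (1), the $W^3\pi^+\pi^-$ vertex at squared momentum $s$ is multiplied by $1+2\alpha_0+4rs/f^2$. Thus $r$ enters the leading term of $f\bar f\to W_L^+W_L^-$, which a 500 GeV linear collider already probes [2,3]. Squaring Eq. (9) and averaging over $h$, we find

$$
\frac{\alpha_4}{2}+\sqrt{\Big(\frac{\alpha_4}{2}-\alpha_8+\alpha_9\Big)^2+\alpha_{11}^2+\alpha_{12}^2+\alpha_{14}^2}\;\le\;r .
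\tag{11}
$$

An upper limit on $r$ therefore limits $\alpha_4$, $\alpha_9-\alpha_8$, $\alpha_{11}$, $\alpha_{12}$ and $\alpha_{14}$ at once, whatever the resonance masses. If $r=0$, all five vanish. In the classification of Refs. [2,3], $\alpha_4$ requires weak-boson fusion or triple production, and $\alpha_{8,11,12,14}$ enter $W$-pair production only at subleading order.

The bounds can also be written in terms of the usual triple gauge couplings [13]. Let $s_W$ and $c_W$ be the sine and cosine of the weak mixing angle, and suppose that the oblique coefficients $\alpha_{0,1,8}$ vanish. Then [1]

$$
\Delta g_1^Z=\frac{g^2\alpha_3}{c_W^2},\qquad
|g_5^Z|=\frac{g^2|\alpha_{11}|}{c_W^2},\qquad
|g_4^Z|=\frac{g^2|\alpha_{12}|}{c_W^2},\qquad
s_W^2\Delta\kappa_\gamma+c_W^2\Delta\kappa_Z=-g^2r .
$$

Equations (10) and (11) imply

$$
|g_5^Z|\le-\Delta g_1^Z,\qquad
\frac{g^2\alpha_4}{2}+c_W^2\sqrt{(g_4^Z)^2+(g_5^Z)^2}\le-\big(s_W^2\Delta\kappa_\gamma+c_W^2\Delta\kappa_Z\big).
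\tag{12}
$$

### 3. Sectors with Doubly Charged States

If (c) is dropped, Eq. (4) measures how much doubly charged production is required. Let $\sigma_{TL}$, $\sigma_{LL}$ and $\sigma_{TT}$ be the total cross sections for $L^+\pi^+$, $\pi^+\pi^+$ and $L^+L^+$ to produce massive states, with helicities fixed by crossing. The optical theorem and the Cauchy–Schwarz inequality give

$$
\rho^{++}_{11}=\rho^{++}_{22}=s\,\sigma_{TL},\qquad |\rho^{++}_{21}|\le s\sqrt{\sigma_{LL}\sigma_{TT}} .
$$

The $(\Psi_1,\Psi_2)$ block of $G$ has lowest eigenvalue $r-|E_h|$. Evaluating Eq. (4) on its eigenvector gives

$$
\int_{M^2}^\infty\frac{ds}{s}\Big(\sigma_{TL}+\sqrt{\sigma_{LL}\sigma_{TT}}\Big)\ge\frac{4\pi}{f^2}\big(|E_h|-r\big).
\tag{13}
$$

This uses only (a) and (b).

## V. Models Reaching the Bounds

### 1. Neutral Vector Resonances

*Every set of coefficients with $\alpha_4\ge0$ that obeys Eq. (10) arises from a local gauge-invariant Lagrangian whose tree amplitudes satisfy (a)–(c).*

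To show this, take the EWCL through order $p^4$ with the given coefficients, and add three gauge-singlet Proca fields of mass $m$. The first couples as

$$
c_0\,Z'_{\mu\nu}\;n\cdot(w^\mu\times w^\nu).
\tag{14}
$$

Each of the other two couples, with its own real constants, as

$$
Z'_\mu\Big[c_1\,w_\nu\cdot L^{\mu\nu}+c_2\,n\cdot(w_\nu\times L^{\mu\nu})+c_3\,w_\nu\cdot\tilde L^{\mu\nu}+c_4\,n\cdot(w_\nu\times\tilde L^{\mu\nu})\Big],
\tag{15}
$$

where $\tilde L^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\lambda}L_{\rho\lambda}$. Exchange of these fields begins at order $p^6$, so the $\alpha_n$ are unchanged.

By Eq. (6), the amplitudes for producing a $Z'$ of polarization $\xi$ from $(\Psi_0,\Psi_1,\Psi_2)$ are, in the two cases,

$$
P=\frac{ic_0fs}{2}\,(2,1,-1),\qquad
P=-\frac s2\,(0,\zeta_h,\zeta_h^*),\quad
\zeta_h=c_1-hc_4-i(c_2+hc_3).
$$

The two complex numbers $\zeta_\pm$ can be chosen independently.

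The first field supplies the first term of Eq. (8). The second term is a $2\times2$ matrix with equal diagonal entries $d$ and lower off-diagonal entry $|y|e^{i\theta}$, where $|y|\le d$. It is supplied by the other two fields, with $\zeta_h^2$ proportional to $(d+|y|)e^{i\theta}$ and to $-(d-|y|)e^{i\theta}$. We can therefore arrange $\sum P_J^*P_I=4s^2G_{JI}/f^2$ for both values of $h$.

Neutral fields cannot be exchanged in the $u$ channel. Their $t$-channel exchange does not contribute to ${\cal A}$ either:

* For Eq. (14), each vertex vanishes with the momentum transfer, and the $Z'\pi\pi$ vertex is proportional to $t$. The graphs thus vanish even after the derivatives in Eq. (3) are taken.
* For Eq. (15), there is no $Z'\pi\pi$ vertex, and the $Z'L\pi$ vertex vanishes when the source and the Goldstone boson have parallel momenta.

Adding $s$-channel exchange to the EWCL amplitude gives

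$$
{\cal A}(s)={\cal A}(0)+\frac{4G}{f^2}\left(s+\frac{s^2}{m^2-s}\right)
={\cal A}(0)+\frac{4G}{f^2}\,\frac{m^2s}{m^2-s},
$$

which satisfies (a)–(c). Hence no stronger inequality follows from these assumptions. We do not claim that these Lagrangians have ultraviolet completions.

### 2. A Scalar Doublet with Split Masses

The boundary is also reached by an ordinary weakly coupled sector. Consider many copies of a scalar doublet with

$$
{\cal L}=|D_\mu\Phi|^2-\Phi^\dagger(m^2+\mu^2\,\tau\cdot n)\Phi,\qquad 0<\mu^2<m^2 .
\tag{16}
$$

The splitting comes from the renormalizable coupling $(H^\dagger\tau H)\cdot(\Phi^\dagger\tau\Phi)$. The leading contribution is one $\Phi$ loop, and we quote results per copy.

The intermediate states are $\Phi\bar\Phi$ pairs, so (a) and (c) hold. Each $s$-dependent graph is a Feynman-parameter integral of a logarithm or a negative power of a function linear in $s$. The numerators do not depend on $s$, because $\xi\cdot k=\xi\cdot p=0$. The growth is at most logarithmic, so (b) holds.

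The model is invariant under complex conjugation combined with space inversion, with $\pi$ and $\Phi$ treated as scalars. Complex conjugation sends $\pi^\pm\to-\pi^\mp$ and $L^\pm\to-L^\mp$, so the combined operation sends $\Psi_1\leftrightarrow-\Psi_2$. A neutral pair consists of a scalar and its own antiparticle, and is even. The odd state $\Psi_1+\Psi_2$ therefore cannot produce it, and Eq. (4) gives

$$
Y=0\qquad\text{for every mass splitting.}
\tag{17}
$$

This can be checked without dispersion relations. Put $\Sigma=\mu^2\tau\cdot n$ and $\Omega_{\mu\nu}=[D_\mu,D_\nu]$. The $U$-dependent four-derivative terms of order $\mu^4$ in the one-loop action are [14]

$$
\frac{1}{16\pi^2m^4}\,{\rm tr}\left\{\frac{(D^2\Sigma)^2}{120}+\frac{\Sigma\,\Omega_{\mu\nu}\Sigma\,\Omega^{\mu\nu}}{60}+\frac{[D_\mu\Sigma,D_\nu\Sigma]\,\Omega^{\mu\nu}}{120}\right\}.
$$

Here $D_\mu n=-2w_\mu\times n/f$. The equations of motion reduce the first term to ${\cal L}_{5,6,7,10}$. The other two give

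$$
\alpha_3=\alpha_4=0,\qquad \alpha_8=2\alpha_9=-\frac{\mu^4}{240\pi^2m^4},
\tag{18}
$$

in agreement with Eq. (17).

The normalization of the sum rule can be checked at the same order. Each of the two neutral pairs is produced from $\Psi_1$ by one graph, with

$$
|P_1|=\frac{4\mu^2|\xi\cdot q|}{f\,s\,z},\qquad z=\frac{2k\cdot q}{s},\qquad 2|\xi\cdot q|^2=z(1-z)s-m^2 .
$$

Here $q$ is the momentum of the scalar leaving the source vertex, and the phase space is $dz/8\pi$. Equation (4) then gives

$$
r=\frac{\mu^4}{4\pi^2}\int_0^1\frac{dz}{z^2}\int_{m^2/z(1-z)}^\infty\! ds\;\frac{z(1-z)s-m^2}{s^4}
=\frac{\mu^4}{24\pi^2m^4}\int_0^1dz\,z(1-z)^3=\frac{\mu^4}{480\pi^2m^4}.
$$

This equals $-(\alpha_3+\alpha_9)$ in Eq. (18).

## VI. Conclusions

We have derived a $3\times3$ sum rule for $W^-W^+$ scattering. Without doubly charged states it gives the inequalities (10) among $\alpha_3$, $\alpha_4$, $\alpha_8$, $\alpha_9$, $\alpha_{11}$, $\alpha_{12}$ and $\alpha_{14}$. Six of these seven coefficients lie outside the reach of the positivity bounds on longitudinal scattering. The inequalities contain no cutoff, need neither custodial symmetry nor CP, and are the strongest that follow from assumptions (a)–(c).

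These assumptions are stronger than those behind the usual positivity bounds. Assumption (b) can fail when an elementary vector boson is exchanged in the $t$ channel. Goldstone and gauge loops are not included, and must be accounted for in a comparison with data. We have reached the face $Y=0$ with renormalizable couplings, but whether ultraviolet-complete theories fill the whole region remains open.

Within this class of theories, a limit on one coupling in $W$-pair production also limits a quartic coupling and three P- or CP-violating couplings. A measured violation of Eq. (10), beyond loop corrections, would point to doubly charged states or to a Regge intercept of at least one.
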